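\documentclass[reqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HK}{\mathbb{HK}}
\newcommand{\DR}{\mathbb{DR}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\rg}{\mathrm{R}\Gamma}
\newcommand{\dr}{\mathrm{dR}}
\newcommand{\pdr}{\mathrm{pdR}}
\newcommand{\hk}{\mathrm{HK}}
\newcommand{\FF}{\mathrm{FF}}
\newcommand{\pFF}{\mathrm{pFF}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\proet}{\mathrm{pro\acute{e}t}}
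\newcommand{\ATVS}{\mathrm{ATVS}}
\newcommand{\Hhom}{\mathcal{H}om}
\newcommand{\Eext}{\mathcal{E}xt}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\sd}{\mathcal{D}}
\newcommand{\se}{\mathcal{E}}
\newcommand{\sff}{\mathcal{F}}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[A short proof of the $C_{\st}$-conjecture]
{A short proof of the $C_{\st}$-conjecture for compactly supported pro-\'etale cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colmez, Gilles, Li, and Nizio{\l} have recovered the filtered de Rham cohomology of a smooth
partially proper rigid analytic variety, and its Hyodo--Kato cohomology when this has finite rank,
as derived duals of its compactly supported $p$-adic pro-\'etale cohomology. We give a shorter
proof of their theorem, in which the basic comparison triangle is dualized directly, without
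passing through quasi-coherent sheaves on the Fargues--Fontaine curve. The new ingredients are an
explicit homotopy on the perfectoid circle and a choice of Tate twists for which only one term of
the triangle contributes to the dual.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $K$ is a finite extension of $\Q_p$, with algebraic closure $\overline K$ and Galois
group $G_K$, and $C$ is the completion of $\overline K$.

\subsection{Motivation}
We first recall where the statement comes from and how it was proved.

\subsubsection{The conjecture}
For a smooth proper variety over $K$, the $C_{\dr}$- and $C_{\st}$-comparison theorems extract
de Rham and Hyodo--Kato cohomology from $p$-adic \'etale cohomology. For a Stein variety,
Colmez and Nizio{\l} \cite{CN5} obtained the duals of these cohomologies by taking equivariant maps
from pro-\'etale cohomology to $\B_{\dr}$ and $\B_{\st}$. With compact supports, such maps see only
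part of the answer. Colmez, Gilles, and Nizio{\l} \cite{CGN3} conjectured that one sees all of it
by using a derived Hom, with values in the Galois acyclic period rings $\B_{\pdr}$ and $\B_{\pFF}$.

\subsubsection{The proof of Colmez--Gilles--Li--Nizio{\l}}
The conjecture was proved in \cite{CGLN}, in the category of Arithmetic Topological Vector Spaces
(ATVS's). We know of no other proof. The argument there has three stages. The basic comparison
triangle is lifted to solid quasi-coherent sheaves on the Fargues--Fontaine curve, where its
Hyodo--Kato and de Rham terms are dualized and the two duals are glued. Extensions of $\Ga$ by
period sheaves are computed from comparison theorems for affine spaces of all dimensions. Finally,
full faithfulness of the functor from the curve to ATVS's is extended to the non-perfect sheaves
at hand, which allows the result to descend.

\subsection{Main theorem}
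We prove the main theorem of \cite{CGLN}, with the same hypotheses and conclusions. The categories
and the period sheaves are recalled in Sections \ref{periods} and \ref{defs}.

\begin{theorem}[Conjecture $C_{\st}$]\label{main}
Let $X$ be a smooth partially proper rigid analytic variety of dimension $d$ over $K$, and put
$\RR_X:=\RR_{\proet,c}(X_C,\Q_p(d))[2d]\in\ATVS$.
\begin{enumerate}
\item In $\mathrm{Fun}((\Z\cup\{-\infty\})^{\rm op},\sd(K_\square))$, we have a natural
quasi-isomorphism
\[
F^\bullet\rg_{\dr}(X)\simeq \R\uHom_{\ATVS}(\RR_X,F^\bullet\BB_{\pdr}),
\]
where $F^{-\infty}$ stands for the whole object.
\item If the de Rham cohomology of $X$ is finite dimensional, we have a natural quasi-isomorphism
\[
\rg_{\hk}(X_C)\simeq\R\uHom^{\rm sm}_{\ATVS}(\RR_X,\BB_{\pFF})
\]
of complexes of solid $(\varphi,N,G_K)$-modules\footnote{As in \cite[Sec.~5.2]{CGLN}, no relation
between $\varphi$ and $N$ is imposed here, because $N\varphi\neq p\varphi N$ on $\B_{\pFF}$.}
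over $C^{\nr}$.
\end{enumerate}
\end{theorem}

\subsection{Outline of the proof}
For every $r\geq 2d$, the basic comparison theorem gives a distinguished triangle
\[
\RR_X(r-d)\to \HK_r\to\DR_r .
\]
The term $\HK_r$ is built from Frobenius eigenspaces of finite rank $(\varphi,N,G_K)$-modules. The
term $\DR_r$ is built from objects $W\otimes_K\BB^+_{\dr}/t^n$, where $W$ is a complex of solid
$K$-modules. We dualize this triangle as it stands, using three observations.

\subsubsection{A homotopy}
Multiplication by the coordinate of the perfectoid circle is a family of endomorphisms of $\Ga$
that contains $1$ and $\zeta_p$. An explicit formula shows that, after multiplication by $t$, these
two endomorphisms act in the same way on $\Eext^i(\Ga,\BB_I)$. Hence $t$ kills these sheaves
(Proposition \ref{homotopy}). This replaces the comparison theorems for affine spaces, and it
serves for $\BB_{\pdr}$ and $\BB_{\pFF}$ at the same time.

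\subsubsection{Galois cohomology first}
The equivariant dual of $\BB^+_{\dr}/t^n$ with values in $F^b\BB_{\pdr}$ is $K[-1]$ or $0$. By
adjunction, that of $W\otimes_K\BB^+_{\dr}/t^n$ is $W^*[-1]$ or $0$, for every solid complex $W$.
So we never have to move $W^*$ past a period ring, and we need no Smith spaces, no nuclearity, and
no reduction to Stein varieties.

\subsubsection{Varying the twist}
With values in $F^b\BB_{\pdr}$, the term $\HK_r$ has zero dual if $b>0$, and the term $\DR_r$ has
zero dual if $b\leq0$. The $a$-th step of the filtration in Theorem \ref{main} corresponds to
$b=a+r-d$, and we may take $r$ as large as we like. Hence there is nothing to glue. We use no
property of the map $\HK_r\to\DR_r$, and claim (1) does not require Hyodo--Kato duality.

\begin{example}
If $X$ is a point, the triangle is the fundamental exact sequence
$0\to\Q_p(r)\to\BB^{\varphi=p^r}\to\BB^+_{\dr}/t^r\to0$. The dual of $\Q_p(r)$ with values in
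$F^b\BB_{\pdr}$ is $K$ for $b\leq r$. This copy of $K$ comes from the middle term if $b\leq 0$, and
from the last term if $0<b\leq r$.
\end{example}

\begin{remark}[Inputs and credits]
(1) No result of \cite{CGLN} is used, and neither is Poincar\'e duality for pro-\'etale cohomology.
Besides classical facts on period rings and Mac Lane's resolution, we quote the self-extensions of
$\Ga$ (Theorem \ref{ALB}), the passage from sheaves to Topological Vector Spaces (property (A3)),
the Galois cohomology of the period rings \eqref{tate}, \eqref{acyc}, and the basic theorems on
de Rham and Hyodo--Kato cohomology (Section \ref{input}). The proof in \cite{CGLN} relies on all of
these as well, except that it invokes smoothness of the Galois action on Hyodo--Kato cohomology
where we invoke Galois descent.

(2) Several ideas are borrowed. The proof of Lemma \ref{colim} comes from \cite[Sec.~2.2]{CGLN}, and
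Lemma \ref{ML} is a relative form of \cite[Lemme~3.14]{CGN3} that is also used in \cite{CGLN}.
Proposition \ref{eigen} is an elementary version of the d\'evissage by which Ansch\"utz and Le Bras
\cite{ALB}, and after them \cite{CGLN}, prove full faithfulness. A d\'evissage of the triangle
inside Topological Vector Spaces is sketched in \cite[Sec.~1.3]{CGN2}. The two vanishing ranges
$b>0$ and $b\leq0$ appear, on the curve, in \cite[Sec.~3.2]{CGLN}, but are not used there to avoid
the gluing. Our homotopy is modeled on the contraction of $\Ga$ in $\mathbb A^1$-homotopy theory
\cite{MV}, and it uses the familiar monomial decomposition on a perfectoid torus, as in \cite{BMS}.
\end{remark}

\subsubsection*{Organization of the paper}
Section \ref{VS} computes the extensions of sheaves that we need. Section \ref{ATVS} adds the Galois
action and dualizes the two kinds of objects that occur in the triangle. The variety $X$ enters only
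in Section \ref{proof}, where Theorem \ref{main} is proved.

\subsubsection*{Notation and conventions}
Rigid analytic varieties are separated, taut, countable at infinity, and equidimensional. The letter
$L$ denotes a finite Galois extension of $K$ in $\overline K$. We write $C^{\nr}$ for the maximal
unramified extension of $\Q_p$ in $\overline K$, and $L_0:=L\cap C^{\nr}$. We fix
$\varepsilon=(1,\zeta_p,\dots)\in C^\flat$ and put $t=\log[\varepsilon]$. Brackets $[A\to A']$ denote
the mapping fiber, $[A]^{\varphi=1}$ is the fiber of $\varphi-1$, and the twist $\{r\}$ divides
Frobenius by $p^r$. Tensor products and duals $(-)^*$ of solid complexes are solid and derived.
A cut-off cardinal is fixed as in \cite{TVS}.

\section{Vector Spaces}\label{VS}

In this section we show that, for the sheaves that concern us, $\Q_p$-linear extensions can be
computed $\BB$-linearly. A \emph{sheaf} is a sheaf of $\underline{\Q}_p$-modules on the pro-\'etale
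site of affinoid perfectoid spaces over $C$, and a \emph{Vector Space} is an object of the derived
category of sheaves. Without a subscript, $\R\Hhom$ and $\Eext$ are $\Q_p$-linear. A sheaf is
\emph{acyclic} if it has no higher cohomology on affinoid perfectoids.

\subsection{Period sheaves}\label{periods}
We collect here the definitions and the classical facts that will be used.

\subsubsection{The classical period sheaves}
Let $S=\Spa(R,R^+)$ and let $I\subset(0,\infty)$ be an interval with rational endpoints. We have
$\Ga(S)=R$, and $\BB_I(S)$ is the ring of functions on the annulus $Y_{\FF,S^\flat,I}$. This ring is
a completion of $W(R^{\flat+})[1/(p[p^\flat])]$. It is Banach if $I$ is compact and Fr\'echet if $I$
is open. We put
\[
\BB=\lim\nolimits_I\BB_I,\qquad \BB^+_{\FF}=\BB[U],\qquad \BB_{\FF}=\BB^+_{\FF}[1/t],
\]
where $U=\log[p^\flat]$, $\varphi(U)=pU$, and $N=-d/dU$. There is a Galois equivariant map of rings
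$\BB^+_{\FF}\to\BB^+_{\dr}$. Values on $\Spa(C)$ are written in boldface. The topology of $\B$ is
defined by the multiplicative norms $|\sum[c_k]p^k|_\rho=\sup_k|c_k|\rho^k$, for $0<\rho<1$.

The following facts can be found in \cite{FF}, \cite{KL}, \cite[Ch.~II]{FS}.
\begin{enumerate}[label=(B\arabic*)]
\item The sheaves $\BB^+_{\dr}/t^n$ are acyclic. For $I$ compact, $\BB_I$ is acyclic and has no
$t$-torsion.
\item The map $x\mapsto(\varphi^k(x))_k$ is an isomorphism
$\BB/t^n\xrightarrow{\sim}\prod_{k\in\Z}\BB^+_{\dr}/t^n$. It turns $\varphi$ into the shift, so
$\BB\to\BB^+_{\dr}$ induces
\[
[\BB/t^n]^{\varphi=1}\xrightarrow{\sim}\BB^+_{\dr}/t^n .
\]
For $I$ compact, $\BB_I/t$ is the product of finitely many of the factors of
$\BB/t=\prod_\Z\Ga$. For a suitable $I$, it is the factor $k=0$.
\item We have $[\BB]^{\varphi=1}\simeq\Q_p$.
\item Let $D$ be an isocrystal over $C^{\nr}$, that is, a finite dimensional vector space with a
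bijective semilinear $\varphi$. Then $D\otimes_{C^{\nr}}\B[1/t]$ has a basis fixed by $\varphi$.
(The vector bundle attached to $D$ is trivial away from $\infty$, since $\B[1/t]^{\varphi=1}$ is a
principal ideal domain.)
\end{enumerate}

Let $(M_i)$ be a tower of acyclic sheaves with $\R^1\lim M_i(S)=0$ for all $S$. Then
$\lim M_i=\R\lim M_i$, and this sheaf is acyclic. By the topological Mittag-Leffler lemma, the
condition holds if the $M_i(S)$ are Fr\'echet spaces and the transition maps have dense image. This
applies to $\BB^+_{\dr}$, to $\BB_I$ for $I$ open, and to $\BB$.

\subsubsection{The sheaves $\BB_{\pdr}$ and $\BB_{\pFF}$}
We have $F^b\BB_{\pdr}=t^b\BB^+_{\dr}[\log t]$ for $b\in\Z$, and
$\BB_{\pdr}=F^{-\infty}\BB_{\pdr}$ is the union of these sheaves.

Let $I$ run through an exhausting sequence of open intervals. In \cite[Sec.~3]{CGN3} one finds a
tower of $\B_I$-algebras $\B^I_{{\rm uni},L}$ with an action of $G_L$, filtered by finite free
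$\B_I$-modules $\B^{I,\leq m}_{{\rm uni},L}$, $m\geq0$. The transition maps respect the action and
the filtration. Each graded piece has the form $\B_I\otimes_{L_0}V_I$, where $V_I$ is its space of
$G_L$-invariants and $\dim_{L_0}V_I<\infty$ (see \cite[Rem.~2.5]{CGN3}). By definition,
\begin{equation}\label{pff}
\BB^{+,\leq m}_{\pFF,L}=\lim\nolimits_I\big(\BB_I\otimes_{\B_I}\B^{I,\leq m}_{{\rm uni},L}\big),
\qquad
\BB_{\pFF}=\colim_L\colim_m\BB^{+,\leq m}_{\pFF,L}[1/t].
\end{equation}
The sheaf $\BB_{\pFF}$ is a $\BB_{\FF}$-algebra, compatibly with $\varphi$, $N$, and $G_K$.

\begin{lemma}\label{ML}
The limit in \eqref{pff} is a derived limit, and it is acyclic.
\end{lemma}
\begin{proof}
It suffices to show that $\R^1\lim_I(\BB_I(S)\otimes_{L_0}V_I)=0$ for each of the $m+1$ graded
pieces. A tower of finite dimensional spaces is pro-isomorphic to the tower of its stable images, so
we may assume that the maps between the $V_I$ are surjective. We then have a tower of Fr\'echet
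spaces whose transition maps have dense image.
\end{proof}

\subsection{Extensions of $\Ga$}
Write $\se^i(M):=\Eext^i(\Ga,M)$. We need three properties of these functors.

\subsubsection{The homotopy}

\begin{proposition}\label{homotopy}
If $I$ is compact, then $t$ kills $\se^i(\BB_I)$ for all $i$.
\end{proposition}
\begin{proof}
Let $\mathbb T=\Spa(C\langle z^{\pm1/p^\infty}\rangle)$ be the perfectoid circle and let
$Q:=\R\Hhom(\Q_p[\mathbb T],\BB_I)$. By (B1), $Q$ is the sheaf $S\mapsto\BB_I(S\times\mathbb T)$.
For $a\in\Z[1/p]$, put $x^a:=[(z^\flat)^a]$. Then
\[
Q(S)=\Big\{\sum\nolimits_{a\in\Z[1/p]}b_ax^a\ :\ b_a\in\BB_I(S),\ b_a\to0\Big\}.
\]
Indeed, the ring of Witt vectors of $R^{\flat+}\langle (z^\flat)^{\pm1/p^\infty}\rangle$ is the
completion of $\bigoplus_aW(R^{\flat+})x^a$, and $\BB_I$ is obtained by a rational localization
defined over $W(R^{\flat+})$.

The automorphism $z^\flat\mapsto\varepsilon z^\flat$ of $\mathbb T$ and the two points $z^\flat=1$,
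$z^\flat=\varepsilon^{1/p}$ induce continuous $\BB_I$-linear maps $\gamma:Q\to Q$ and
$e_0,e_1:Q\to\BB_I$, with
\[
\gamma(x^a)=[\varepsilon^a]x^a,\qquad e_0(x^a)=1,\qquad e_1(x^a)=[\varepsilon^{a/p}].
\]
Put $\xi_a:=\sum_{j=0}^{p-1}[\varepsilon^{aj/p}]$, so that
$[\varepsilon^a]-1=\xi_a\,([\varepsilon^{a/p}]-1)$. The element $\xi_a$ divides $t$ in $\B$: we have
$\xi_0=p$, and for $a\neq0$ the series $at=\log[\varepsilon^a]$ is divisible by $[\varepsilon^a]-1$.
The image of $\xi_a$ in $W(\overline{\mathbf F}_p)$ is $p$, so the coefficient $c_1$ in
$\xi_a=\sum[c_k]p^k$ is a unit. Hence $|\xi_a|_\rho\geq\rho$, and
\[
|t/\xi_a|_\rho\leq|t|_\rho/\rho\qquad\text{for all }a.
\]
The family $(t/\xi_a)_a$ is thus bounded, and $h(\sum b_ax^a):=\sum b_a\,t/\xi_a$ defines a map of
sheaves $h:Q\to\BB_I$. Evaluating on the $x^a$, we find
\begin{equation}\label{h}
t\,(e_1-e_0)=h\circ(\gamma-1).
\end{equation}

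Now consider the map $\mu:\Q_p[\mathbb T]\otimes\Ga\to\Ga$, $[y]\otimes v\mapsto z(y)v$. By
adjunction it induces $\mu^*:\se^i(\BB_I)\to\se^i(Q)$. Our automorphism of $\mathbb T$ fixes the
function $z$, so $(\gamma-1)\mu^*=0$. At our two points $z$ takes the values $1$ and $\zeta_p$, so
$(e_1-e_0)\mu^*$ is induced by the automorphism $\zeta_p-1$ of $\Ga$. It is therefore an
automorphism of $\se^i(\BB_I)$. By \eqref{h}, this automorphism is killed by $t$.
\end{proof}

\subsubsection{Filtered colimits}

\begin{lemma}\label{colim}
The functors $\se^i$ commute with filtered colimits of sheaves.
\end{lemma}
\begin{proof}
We have $\R\Hhom(\Ga,M)=\R\Hhom_{\Z_p}(\mathcal O^+,M)$. A module $P$ over a ring $\Lambda$ in a
topos has a left resolution whose terms are finite sums of direct summands of modules
$\Lambda[\Lambda^j\times P^k]$ (Mac Lane's resolution, \cite[Sec.~3]{Breen}). Take $\Lambda=\Z_p$ and
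$P=\mathcal O^+$, which is represented by the closed unit disc $\mathbb D$. We get a first quadrant
spectral sequence converging to $\mathrm{Ext}^*_S(\Ga,M)$, whose terms are finite sums of direct
summands of the groups $H^q(S\times\Z_p^j\times\mathbb D^k,M)$. These spaces are quasi-compact and
quasi-separated, so their cohomology commutes with filtered colimits.
\end{proof}

\subsubsection{Self-extensions}
We quote the following part of \cite[Th.~3.8]{ALB}.\footnote{It is stated there for the
$v$-topology. The groups $\mathrm{Ext}^i_S(\Ga,\Ga)$ are the same in the two topologies, by the
spectral sequence above and because $\Ga$ is acyclic for both.}

\begin{theorem}[Ansch\"utz--Le Bras]\label{ALB}
Multiplication gives an isomorphism $\Ga\xrightarrow{\sim}\se^0(\Ga)$, and $\se^i(\Ga)=0$ for
$i\geq2$.
\end{theorem}

\subsection{Extensions of Frobenius eigenspaces}
Let $M$ and $P$ be sheaves of $\BB$-modules, and let $P$ be equipped with a semilinear $\varphi$.
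Forgetting $\BB$-linearity and restricting along $[P]^{\varphi=1}\to P$, we obtain a map
\[
c_{P,M}:\quad\R\Hhom_{\BB}(P,M)\to\R\Hhom([P]^{\varphi=1},M).
\]
We say that $M$ is \emph{good} if $c_{\BB/t,M}$ is a quasi-isomorphism. The source of $c_{\BB/t,M}$
is $[M\xrightarrow{t}M]$. By (B2), its target is $\R\Hhom(\Ga,M)$, where $\Ga$ is embedded
diagonally in $\BB/t=\prod_\Z\Ga$.

\begin{proposition}\label{good}
The sheaves $F^b\BB_{\pdr}$, for $b\in\Z\cup\{-\infty\}$, and $\BB_{\pFF}$ are good.
\end{proposition}
\begin{proof}
We first treat $M=\BB_I$, with $I$ compact. The source of $c_{\BB/t,M}$ is concentrated in degree
$1$. By Proposition \ref{homotopy}, the sequence $0\to M\xrightarrow{t}M\to M/t\to0$ gives
$\se^0(M)=0$ and exact sequences
\[
0\to\se^i(M)\to\se^i(M/t)\to\se^{i+1}(M)\to0 .
\]
As $M/t$ is a finite product of copies of $\Ga$, Theorem \ref{ALB} shows that $\se^i(M)=0$ for
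$i\geq2$. In degree $1$, the boundary maps identify $c_{\BB/t,M}$ with the restriction map
\[
\Hhom_\BB(\BB/t,M/t)\to\Hhom(\Ga,M/t).
\]
On each factor of $M/t$, this is the isomorphism of Theorem \ref{ALB}. So $\BB_I$ is good.

If two terms of a short exact sequence are good, then so is the third. Goodness is preserved by
derived limits and, by Lemma \ref{colim}, by filtered colimits. Starting from $\Ga=\BB_I/t$ for a
suitable $I$, we see in turn that $\BB^+_{\dr}/t^n$, $\BB^+_{\dr}$, $F^b\BB_{\pdr}$, and
$\BB_{\pdr}$ are good. In the same way $\BB_I$ is good for $I$ open. Hence so is
$\BB^{+,\leq m}_{\pFF,L}$, by Lemma \ref{ML}, and so is $\BB_{\pFF}$.
\end{proof}

\begin{proposition}\label{eigen}
Let $M$ be good. Then $c_{P,M}$ is a quasi-isomorphism for $P=\BB/t^n$, and for
$P=D\otimes_{C^{\nr}}\BB$, where $D$ is any isocrystal.
\end{proposition}
\begin{proof}
Let $\mathcal P$ be the class of $P$ for which $c_{P,M}$ is a quasi-isomorphism. It is stable under
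filtered colimits, and if it contains two terms of a short exact sequence then it contains the
third. It contains $\BB/t$ by assumption, and it contains $\BB$ by (B3).

Let $P=D\otimes\BB$, with $D$ of rank $e$, and let $P'=t^jP$, $j\in\Z$. By (B2) and the bijectivity
of $\varphi$, the map $x\mapsto(\varphi^k(x)\otimes1)_k$ is an isomorphism
$P'/t\to\prod_{k\in\Z}P'\otimes_\BB\Ga$. It turns $\varphi$ into the shift, so a basis of $P'$
identifies $P'/t$ with $(\BB/t)^e$, as a $\BB$-module with Frobenius. It follows that
$\mathcal P$ contains all the quotients $t^jP/t^{j+n}P$, and in particular $\BB/t^n$. It also
contains the colimit $P[1/t]/P$. Therefore
\[
P\in\mathcal P\iff P[1/t]\in\mathcal P .
\]
Taking $P=\BB$ gives $\BB[1/t]\in\mathcal P$. In general $P[1/t]\simeq\BB[1/t]^e$ by (B4), so
$P\in\mathcal P$.
\end{proof}

\section{Arithmetic Topological Vector Spaces}\label{ATVS}

We now bring in the Galois action and compute the duals of abstract Hyodo--Kato and de Rham terms.

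\subsection{Definitions}\label{defs}
For a strictly totally disconnected space $S$ over $C$, let $\mathrm{TVS}(S)$ be the category of
Topological Vector Spaces of \cite{TVS}. Its objects are the $\underline{\Q}_p$-modules in the
derived category of topologically enriched presheaves of solid groups on strictly totally
disconnected spaces over $S$. Let $Y_{L,\bullet}=\Spa(C)\times G_L^\bullet$ be the bar construction.
Following \cite{CGLN}, one sets
\begin{align*}
\ATVS_L&=\lim\nolimits_\Delta\mathrm{TVS}(Y_{L,\bullet}),&
\rg_{G_L}(\sff)&=\lim\nolimits_\Delta\sff(Y_{L,\bullet}),\\
\R\uHom_{\ATVS_L}&=\rg_{G_L}\circ\R\Hhom,&
\R\uHom^{\rm sm}_{\ATVS}&=\colim\nolimits_L\R\uHom_{\ATVS_L},
\end{align*}
and $\ATVS=\ATVS_K$. We use three properties of these categories.
\begin{enumerate}[label=(A\arabic*)]
\item The transition functors in the limit are restrictions to slice categories. Hence colimits and
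internal Homs are computed, and quasi-isomorphisms are detected, on the underlying Topological
Vector Spaces.
\item Let $W\in\sd(K_\square)$ and let $\sff$ be a $K$-module in $\ATVS_L$. The objectwise tensor
product satisfies the usual adjunction
\[
\R\uHom_{\ATVS_L}(W\otimes_K\sff,M)\simeq\R\uHom_K\big(W,\R\uHom_{\ATVS_L}(\sff,M)\big).
\]
\item A Vector Space $M$ defines an enriched presheaf $\R\pi_*M$, whose value on $S$ is the
condensed complex $T\mapsto\rg(S\times T,M)$. The functor $\R\pi_*$ commutes with $\R\Hhom$, by
\cite[Th.~1.1(1)]{TVS}. (Homs between solid objects do not change when these are viewed as
condensed objects.)
\end{enumerate}

The equivariant period sheaves of Section \ref{periods} are viewed as ATVS's through $\R\pi_*$.
Since they are acyclic, this just gives their values the usual solid structure. For such a sheaf
$M$, the complex $\rg_{G_L}(M)$ is, term by term, the complex of continuous cochains
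$\rg(G_L,M(\Spa C))$. We have
\begin{align}
\rg(G_L,F^b\B_{\pdr})&\simeq
\begin{cases}L&\text{if }-\infty\leq b\leq0,\\0&\text{if }b>0,\end{cases}\label{tate}\\
\colim\nolimits_L\rg(G_L,\B_{\pFF})&\simeq C^{\nr},\label{acyc}
\end{align}
the maps being the inclusions of constants. The first formula follows from Tate's theorem, and the
second is the property for which $\B_{\pFF}$ was constructed. See \cite[Th.~1.4, Th.~3.19]{CGN3},
and \cite[Sec.~2.4]{DN} for the condensed setting.

For $b\in\Z\cup\{-\infty\}$, we abbreviate
\[
\Phi^b(\sff):=\R\uHom_{\ATVS}(\sff,F^b\BB_{\pdr})\in\sd(K_\square).
\]

\subsection{Duals of Hyodo--Kato terms}
For a complex $D$ of solid $(\varphi,N,G_K)$-modules over $C^{\nr}$, with $N\varphi=p\varphi N$,
define
\[
\HK_r(D):=[D\{r\}\otimes_{C^{\nr}}\BB^+_{\FF}]^{N=0,\varphi=1}\in\ATVS .
\]
This functor is exact and commutes with colimits. We call a module \emph{finite} if it has finite
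rank, its Frobenius is bijective, and it has a basis fixed by an open subgroup of $G_K$. We call a
complex \emph{finite} (resp.\ \emph{ind-finite}) if it is bounded and its cohomology groups are
finite modules (resp.\ filtered colimits of finite modules).

\begin{lemma}\label{HKdual}
\begin{enumerate}
\item Let $D$ be a finite complex, and let $M$ be $F^b\BB_{\pdr}$ or $\BB_{\pFF}$. The projection
$\HK_r(D)\to D\otimes_{C^{\nr}}\BB^+_{\FF}$ induces a quasi-isomorphism of ATVS's
\[
D^*\otimes_{C^{\nr}}M\xrightarrow{\sim}\R\Hhom(\HK_r(D),M).
\]
\item Let $D$ be ind-finite. Then $\Phi^b(\HK_r(D))=0$ for $b>0$, and
$\Phi^0(\HK_r(D))\xrightarrow{\sim}\Phi^{-\infty}(\HK_r(D))$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By truncation, we may assume that $D$ is a finite module. By (A1) and (A3), we may forget the
Galois action and work with Vector Spaces. The monodromy $N_D$ of $D$ is nilpotent, and $\exp(UN_D)$
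is a $\BB^+_{\FF}$-linear automorphism of $D\{r\}\otimes\BB^+_{\FF}$. It commutes with $\varphi$, and
it conjugates $-d/dU$ into the total monodromy $N=N_D-d/dU$. Hence $N$ is surjective, its kernel $P$
is isomorphic to $D\{r\}\otimes\BB$, and $P\otimes_\BB\BB^+_{\FF}=D\{r\}\otimes\BB^+_{\FF}$. This
gives
\[
\HK_r(D)=[P]^{\varphi=1},\qquad \R\Hhom_\BB(P,M)=D^*\otimes M,
\]
and our map is $c_{P,M}$. We conclude by Propositions \ref{good} and \ref{eigen}.

(2) The functors $\Phi^b$ are exact and turn colimits into limits, so we may again assume that $D$
is a finite module, say of rank $e$. By (1), we have
$\Phi^b(\HK_r(D))\simeq\rg(G_K,D^*\otimes F^b\B_{\pdr})$. Choose $L$ such that $G_L$ fixes a basis of
$D$. By restriction and corestriction, this complex is a direct summand of
$\rg(G_L,F^b\B_{\pdr})^e$, functorially in $b$. Both claims now follow from \eqref{tate}.
\end{proof}

\subsection{Duals of de Rham terms}
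Let $W$ be a filtered complex of solid $K$-modules with $F^0W=W$ and $F^{r+1}W=0$. Its dual $W^*$ is
filtered by $F^jW^*=(W/F^{1-j})^*$. We give $W\otimes_K\BB^+_{\dr}$ the tensor product filtration
and define
\[
\DR_r(W):=(W\otimes_K\BB^+_{\dr})/F^r\in\ATVS .
\]
For $b>0$, compose the boundary map $\DR_r(W)[-1]\to F^r(W\otimes_K\BB^+_{\dr})$ with the evaluation
pairing
\[
F^{b-r}W^*\otimes_KF^r(W\otimes_K\BB^+_{\dr})\to t^b\BB^+_{\dr}\subset F^b\BB_{\pdr}.
\]
This gives a map in $\sd(K_\square)$, functorial in $W$ and in $b$,
\[
\delta^b:\quad F^{b-r}W^*\to\Phi^b(\DR_r(W)[-1]).
\]

\begin{lemma}\label{DRdual}
\begin{enumerate}
\item For every $L$, we have $\R\uHom_{\ATVS_L}(\DR_r(W),\BB_{\pFF})=0$.
\item For $-\infty\leq b\leq0$, we have $\Phi^b(\DR_r(W))=0$.
\item For $b>0$, the map $\delta^b$ is a quasi-isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
All the functors involved are exact in $W$, and the filtration of $W$ is finite. So we may assume
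that $F^iW=W$ and $F^{i+1}W=0$ for some $0\leq i\leq r$. Put $n=r-i$. Then
$\DR_r(W)=W\otimes_K\BB^+_{\dr}/t^n$, while $F^{b-r}W^*$ is $W^*$ for $b\leq n$ and $0$ for $b>n$.
By (A2), each of the three claims for $W$ is obtained by applying $\R\uHom_K(W,-)$ to the same claim
for $K$. We may thus assume that $W=K$.

Let $M$ be $F^b\BB_{\pdr}$ or $\BB_{\pFF}$. By (B2), (A3), and Propositions \ref{good} and
\ref{eigen}, the map $c_{\BB/t^n,M}$ gives an equivariant quasi-isomorphism
\begin{equation}\label{torsion}
t^{-n}M/M\simeq\R\Hhom_\BB(\BB/t^n,M)[1]\xrightarrow{\sim}\R\Hhom((\BB^+_{\dr}/t^n)[-1],M).
\end{equation}
Here we have resolved $\BB/t^n$ by $t^n\BB\to\BB$ and written $\Hhom_\BB(t^n\BB,M)=t^{-n}M$. The
left side vanishes if $t$ is invertible on $M$. This proves (1), and (2) for $b=-\infty$.

For $b\in\Z$, formulas \eqref{torsion} and \eqref{tate} give
\[
\Phi^b((\BB^+_{\dr}/t^n)[-1])\simeq\rg(G_K,F^{b-n}\B_{\pdr}/F^b\B_{\pdr})\simeq
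\begin{cases}K\cdot1&\text{if }0<b\leq n,\\0&\text{otherwise.}\end{cases}
\]
This proves (2), and (3) for $b>n$. Let $0<b\leq n$. The class of $\lambda\in K$ in
$t^{-n}M/M$ corresponds to the composite $(\BB/t^n)[-1]\to t^n\BB\xrightarrow{\lambda}M$, which
factors through $(\BB^+_{\dr}/t^n)[-1]\to t^n\BB^+_{\dr}$. By (B2), its image under \eqref{torsion}
is therefore $(\BB^+_{\dr}/t^n)[-1]\to t^n\BB^+_{\dr}\xrightarrow{\lambda}M$. This is
$\delta^b(\lambda)$, which proves (3).
\end{proof}

\section{Conjecture $C_{\st}$}\label{proof}

In this section we apply the last two lemmas to the cohomology of $X$.

\subsection{The cohomological input}\label{input}
Let $X$ be as in Theorem \ref{main} and put
\[
D_X:=\rg_{\hk,c}(X_C)[2d],\qquad W_X:=\rg_{\dr,c}(X)[2d].
\]
The Hodge filtration satisfies $F^0W_X=W_X$ and $F^{d+1}W_X=0$.

The first result we quote is due to Colmez--Nizio{\l} \cite{CN4} and, for compact supports, to
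Achinger--Gilles--Nizio{\l} \cite[Th.~1.2]{AGN}. For the form below, which uses $\BB^+_{\FF}$ and is
functorial in the perfectoid base and Galois equivariant, see \cite[Sec.~4, Sec.~6.1]{CGN2}.

\begin{theorem}[Basic comparison theorem]\label{basic}
For $r\geq2d$, there is a natural distinguished triangle of ATVS's
\begin{equation}\label{triangle}
\DR_r(W_X)[-1]\to\RR_X(r-d)\to\HK_r(D_X).
\end{equation}
\end{theorem}

The second one involves only de Rham and Hyodo--Kato cohomology.

\begin{theorem}\label{coh}
\begin{enumerate}
\item {\rm(De Rham duality.)} Cup product and trace induce a filtered quasi-isomorphism
$F^\bullet\rg_{\dr}(X)\xrightarrow{\sim}F^{\bullet-d}W_X^*$.
\item {\rm(Finiteness.)} The complex $D_X$ is ind-finite.
\item {\rm(Hyodo--Kato duality and Galois descent.)} Suppose that the de Rham cohomology of $X$ is
finite dimensional. Then $D_X$ and $\rg_{\hk}(X_C)$ are finite, and cup product and trace give a
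perfect pairing of complexes of $(\varphi,N,G_K)$-modules
\[
\rg_{\hk}(X_C)\otimes_{C^{\nr}}D_X\{d\}\to C^{\nr}.
\]
The pullback $\rg_{\hk}(X_L)\to\rg_{\hk}(X_C)$ identifies $H^j_{\hk}(X_L)$ with
$H^j_{\hk}(X_C)^{G_L}$.
\end{enumerate}
\end{theorem}
The dualities are in \cite[Sec.~5]{AGN} and \cite[Sec.~5]{CGN2}; on graded pieces, (1) is Serre
duality. The finiteness statements come from the Hyodo--Kato isomorphism and from exhausting $X$ by
quasi-compact dagger varieties, see \cite{CN4}, \cite{AGN}. For Galois descent, see
\cite[Sec.~5.3.2]{CN3}.

\subsection{The de Rham case}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Write $\Phi^a:=\Phi^a(\RR_X)$. Let $r>2d$ and put $s=r-d\geq1$. Multiplication by $t^s$ identifies
$(F^a\BB_{\pdr})(s)$ with $F^{a+s}\BB_{\pdr}$, so $\Phi^a=\Phi^{a+s}(\RR_X(s))$. Hence
\eqref{triangle} gives a distinguished triangle in $\sd(K_\square)$, functorial in
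$a\in\Z\cup\{-\infty\}$,
\[
\Phi^{a+s}(\HK_r(D_X))\to\Phi^a\to\Phi^{a+s}(\DR_r(W_X)[-1]).
\]

For $a>-s$, the first term vanishes, by Theorem \ref{coh}(2) and Lemma \ref{HKdual}(2). With
Theorem \ref{coh}(1) and Lemma \ref{DRdual}(3), we get quasi-isomorphisms, functorial in $a>-s$,
\begin{equation}\label{range}
F^a\rg_{\dr}(X)\xrightarrow{\ \sim\ }F^{a-d}W_X^*
\xrightarrow[\ \sim\ ]{\delta^{a+s}}\Phi^{a+s}(\DR_r(W_X)[-1])\xleftarrow{\ \sim\ }\Phi^a .
\end{equation}
The left side is constant for $a\leq0$, and $s$ can be taken arbitrarily large. So
$\Phi^0\to\Phi^a$ is a quasi-isomorphism for every integer $a\leq0$.

For $a=-s$ and for $a=-\infty$, the third term of the triangle vanishes, by Lemma \ref{DRdual}(2).
By Lemma \ref{HKdual}(2), the map $\Phi^{-s}\to\Phi^{-\infty}$ is then a quasi-isomorphism.

Thus the functors $a\mapsto\Phi^a$ and $a\mapsto F^a\rg_{\dr}(X)$ are both constant on
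$-\infty\leq a\leq0$. In other words, they are the left Kan extensions of their restrictions to
$a\geq0$. These restrictions are identified by \eqref{range} for $r=2d+1$, and this gives the
required quasi-isomorphism. It is natural because each of the maps in \eqref{range} is.
\end{proof}

\subsection{The Hyodo--Kato case}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Put $H=\rg_{\hk}(X_C)$, $M=\BB_{\pFF}$, $r=2d+1$, and $s=r-d$. Dividing the composite
$\RR_X(s)\to\HK_r(D_X)\to D_X\{r\}\otimes\BB^+_{\FF}$ by $t^s$, we get a map of ATVS's
\[
\RR_X\to D_X\{d\}\otimes_{C^{\nr}}\BB_{\FF}.
\]
It commutes with $\varphi$ and $N$, if these act on the source by $1$ and $0$. Together with the
pairing of Theorem \ref{coh}(3), it yields a map of ATVS's that commutes with $\varphi$ and $N$,
\[
\alpha:\quad H\otimes_{C^{\nr}}M\to\R\Hhom(\RR_X,M).
\]
Under the identifications $H\simeq D_X^*$ and $t^s:M(s)\xrightarrow{\sim}M$, the map $\alpha$ is the
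composite
\[
D_X^*\otimes_{C^{\nr}}M\to\R\Hhom(\HK_r(D_X),M)\to\R\Hhom(\RR_X(s),M).
\]
The first arrow is a quasi-isomorphism by Lemma \ref{HKdual}(1). The second becomes one after
applying $\rg_{G_L}$, by \eqref{triangle} and Lemma \ref{DRdual}(1). So $\rg_{G_L}(\alpha)$ is a
quasi-isomorphism for every $L$.

Since $G_L$ acts trivially on $H_L:=\rg_{\hk}(X_L)$, the pullback $H_L\to H$ and the unit of $M$
give a map $H_L\to\rg_{G_L}(H\otimes M)$. We obtain natural maps
\begin{equation}\label{zigzag}
H\leftarrow\colim_LH_L\to\colim_L\rg_{G_L}(H\otimes_{C^{\nr}}M)
\xrightarrow[\ \sim\ ]{\alpha}\R\uHom^{\rm sm}_{\ATVS}(\RR_X,M).
\end{equation}
They are $C^{\nr}$-linear, and they commute with $\varphi$, $N$, and $G_K$. The first one is a
quasi-isomorphism by Theorem \ref{coh}(3). For the second one, filter $H_L$ and $H$ by their
canonical truncations. On the $j$-th graded piece we get the map
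\[
H^j_{\hk}(X_C)=\colim_LH^j_{\hk}(X_C)^{G_L}\to
\colim_L\rg\big(G_L,H^j_{\hk}(X_C)\otimes_{C^{\nr}}\B_{\pFF}\big).
\]
In a basis of $H^j_{\hk}(X_C)$ fixed by an open subgroup of $G_K$, this is a finite sum of copies of
the quasi-isomorphism \eqref{acyc}. Hence all the maps in \eqref{zigzag} are quasi-isomorphisms.
\end{proof}

\end{document}
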